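\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\renewcommand{\P}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\D}{\mathbf D}
\newcommand{\Sn}{\mathbf S^2_n}
\newcommand{\1}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Sharp tails for gravitational allocation on the sphere}
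\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider gravitational allocation to $n$ independent uniform points on a sphere of area $n$, and let $X$ be the distance from a fixed location to the point it is allocated to. Holden, Peres, and Zhai showed that the tail of $X/\sqrt{\log n}$ decays faster than any power. We prove that
\[
\P[X>R]=\exp\bigg(-(3+o(1))\Big(\frac{\pi R^2}{\log(n/R^2)}\Big)^{1/3}\bigg)
\qquad\text{for }\sqrt{\log n}\ll R\ll\sqrt n,
\]
and that the same formula holds up to constants for all $R$ up to any fixed fraction of the diameter of the sphere. In particular, the exponential tail suggested by their heuristic does not hold. We also find the limit law of $X/\sqrt{\log n}$ and deduce that $\E X\sim\frac14\sqrt{\log n}$. Finally, we show that a typical cell has diameter at least of order $(\log n)^{5/2}$.
\end{abstract}

\tableofcontents

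\section{Introduction}

Write $\Sn\subset\R^3$ for the sphere of area $n\ge2$, $\lambda$ for its area measure, and $a=\sqrt{n/\pi}$ for its diameter. Let $\cL$ consist of $n$ independent uniform points of $\Sn$, which we call \emph{stars}. They generate a potential and a force,
\[
U(x)=\sum_{\zeta\in\cL}\log|x-\zeta|,\qquad F=-\nabla_SU,
\]
where $\nabla_S$ is the spherical gradient. The solution of $\dot Y_x=F(Y_x)$ with $Y_x(0)=x$ exists on a maximal interval $(-\infty,\tau_x)$. For almost every $x$ it converges to a star $\psi(x)$ as $t\uparrow\tau_x$. The map $\psi$ is called \emph{gravitational allocation}, and each of its \emph{cells} $\psi^{-1}(\zeta)$ has area exactly $1$ \cite[Proposition 1]{hpz}.

Fix $x\in\Sn$ and put $X=|\psi(x)-x|$. The main theorem of Holden, Peres, and Zhai \cite[Theorem 2]{hpz} states that
\begin{equation}\label{eq:hpz}
\P\big[X>r\sqrt{\log n}\big]\le C_pr^{-p}\qquad\text{for all }p,r>0.
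\end{equation}
A heuristic in \cite[Section 1.4]{hpz} suggests that the right side could be replaced by $e^{-cr}$. In this paper we determine the true tail.

\subsection{Statement of main results}

For $0<R\le a$ define
\[
L=L(R)=\log\frac n{R^2}>1,\qquad I=I(R)=\Big(\frac{\pi R^2}{L}\Big)^{1/3}.
\]

\begin{theorem}\label{thm:tail}
\emph{(a)} If $R/\sqrt{\log n}\to\infty$ and $R/\sqrt n\to0$, then
\[
\P[X>R]=e^{-(3+o(1))I(R)}.
\]
\emph{(b)} There are universal constants $c,C>0$, and for each $\eta\in(0,1)$ constants $c_\eta,C_\eta>0$, such that for all $n\ge2$,
\[
c_\eta e^{-C_\eta I(R)}\le\P[X>R]\le Ce^{-cI(R)}.
\]
Here the upper bound holds for $0<R\le a$ and the lower bound for $0<R\le(1-\eta)a$.
\end{theorem}

Thus \eqref{eq:hpz} holds with $Ce^{-cr^{2/3}}$ on the right, and the exponent $2/3$ is optimal. Traveling a macroscopic distance has probability $e^{-\Theta(n^{1/3})}$; in that regime we do not identify the constant in the exponent. The lower bound needs some restriction near $R=a$, since $X\le a$.

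The second theorem describes the regime $R\asymp\sqrt{\log n}$ exactly.

\begin{theorem}\label{thm:limit}
Let $\xi_1,\xi_2$ be independent exponential variables of mean $1$. As $n\to\infty$, the ratio $X/\sqrt{\log n}$ converges to $\xi_1\sqrt{\xi_2/4\pi}$ in law and with all positive moments. In particular, for $r>0$,
\[
\P\big[X>r\sqrt{\log n}\big]\to\int_0^\infty e^{-u-4\pi r^2/u^2}\,du,\qquad
\E X\sim\frac{\sqrt{\log n}}4,\qquad \E X^2\sim\frac{\log n}{2\pi}.
\]
\end{theorem}

It was shown in \cite[Corollary 5]{hpz} that a typical cell has diameter at least of order $\sqrt{\log n}$. Our estimates show that the diameter is in fact much larger than the typical travel distance.

\begin{theorem}\label{thm:diam}
For each $\eta>0$ there is $\delta>0$ such that, for all $n\geq 2$,
\[
\P\big[\operatorname{diam}\psi^{-1}(\psi(x))\ge\delta(\log n)^{5/2}\big]\ge1-\eta.
\]
\end{theorem}

\subsection{Related work}

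To our knowledge, \eqref{eq:hpz} was the best tail bound available for this model. The closest results concern two infinite-volume models. For the zeros of the Gaussian entire function, Nazarov, Sodin, and Volberg \cite{nsv} proved that the travel distance has tail $\exp(-\Theta(R^{8/5}))$. For a Poisson process in $\R^d$, Chatterjee, Peled, Peres, and Romik \cite{cppr1,cppr2} obtained $\exp(-R^{g_d+o(1)})$, where $g_3=1$ and $g_d=1+\frac1{d-1}$ for $d\ge4$.

We take two ideas from these papers. The first is that a long trajectory needs either a long time or a large drop in potential. The second is to prove lower bounds by running the flow backward in the field of a distant surplus of stars, the ``attracting galaxy'' of \cite{cppr2}. The construction in \cite{cppr2} also empties a channel around the trajectory. That has probability $\exp(-R^{1+o(1)})$, which is far too small here, and most of our work goes into avoiding it.

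The order $\sqrt{\log n}$ for optimal matchings is due to Ajtai, Koml\'os, and Tusn\'ady \cite{akt}. Ambrosio, Stra, and Trevisan \cite{ast} showed that the least possible mean squared distance of a fair allocation is asymptotic to $\frac1{4\pi}\log n$. By Theorem \ref{thm:limit}, gravitational allocation therefore has asymptotically twice the optimal quadratic cost. The optimal map is compared with a regularized gradient field in \cite{agt,gho}, and we use a similar regularization in Section \ref{sec:limit}. For optimal matching on the torus with other powers of the distance, see \cite{aggt}.

\subsection{Proof outline for the tail estimate (Theorem \ref{thm:tail})}

The time $\tau_x$ is exponential with rate $2\pi$. The stars farther than $R$ from $x$ exert a nearly constant force near $x$, and this force has size $v$ with probability about $e^{-v^2/\pi L}$. Traveling a distance $R$ at speed $v$ should thus have probability
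\[
\exp\Big(-\frac{v^2}{\pi L}-\frac{2\pi R}v\Big).
\]
The maximum over $v$ is $e^{-3I}$, attained at $v=\pi R/I$. The heuristic in \cite{hpz} keeps $v$ of order $\sqrt{\log n}$, which explains the discrepancy.

The upper bound only requires an exponential moment of a potential difference. For the lower bound we tilt the law of the distant stars, and we must show that the backward flow then moves at speed $v$ through the undisturbed nearby stars. The difficulty is that the stars create saddle points, at which the flow could linger. To rule this out we slide one distant star along a very short segment. A flux computation shows that the resulting trajectories stay apart from each other, so only a small fraction of them can come very close to any saddle.

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes notation. The upper bounds of Theorem \ref{thm:tail} are proved in Section \ref{sec:upper}, and Theorem \ref{thm:limit} in Section \ref{sec:limit}. Section \ref{sec:lower} derives the lower bounds from Proposition \ref{prop:flow}, whose proof occupies Sections \ref{sec:force} and \ref{sec:flow}. Theorem \ref{thm:diam} is proved in Section \ref{sec:diam}, and Section \ref{sec:open} lists some open problems.

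\section{Liouville's theorem and stereographic projection}\label{sec:prelim}

We use the following consequence of Liouville's theorem from \cite[Section 2]{hpz}. For every configuration of distinct stars, every $t\ge0$, and every measurable $\varphi\ge0$,
\begin{equation}\label{eq:liou}
\int\varphi(x,Y_x(t))\1_{\tau_x>t}\,d\lambda(x)=e^{-2\pi t}\int\varphi(Y_y(-t),y)\,d\lambda(y).
\end{equation}
Integrating in $t$ gives, for $\varphi\geq 0$ a function of one variable,
\begin{equation}\label{eq:occ}
\int\int_0^{\tau_x}\varphi(Y_x(t))\,dt\,d\lambda(x)=\frac1{2\pi}\int\varphi\,d\lambda.
\end{equation}
By rotational invariance, a fixed starting point may be replaced by an independent uniform one when we apply these identities under $\P$.

From now on $d(\cdot,\cdot)$ denotes distance in $\R^3$, and $B(z,s)$ is a planar disk. We identify $\Sn$ with $\C\cup\{\infty\}$ by stereographic projection onto a tangent plane. Then
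\[
d(z,w)=\frac{|z-w|}{\sqrt{(1+|z|^2/a^2)(1+|w|^2/a^2)}},\qquad d\lambda=\omega(z)\,dz,\quad\omega(z)=\frac1{(1+|z|^2/a^2)^2},
\]
where $dz$ is Lebesgue measure. Up to an additive constant,
\[
U(z)=\sum_{\zeta\in\cL}\log|z-\zeta|-U_0(z),\qquad U_0(z)=\frac n2\log(1+|z|^2/a^2).
\]
Let $V$ be the Euclidean gradient of $U$, viewed as a complex number, and let $f=\overline V$. Thus
\begin{equation}\label{eq:f}
f(z)=\sum_{\zeta\in\cL}\frac1{z-\zeta}-\frac{\pi\bar z}{1+|z|^2/a^2},\qquad\dv V=-2\pi\omega\ \text{ off }\cL.
\end{equation}
The solution $\gamma_y$ of $\dot\gamma=V(\gamma)$ started at $y$ is a time change of the backward flow:
\begin{equation}\label{eq:time}
\gamma_y(s)=Y_y\Big(-\int_0^s\omega(\gamma_y(u))\,du\Big).
\end{equation}
We write $|DV|=|Df|$ for the operator norm of the derivative, and we set
\begin{equation}\label{eq:Lambda}
\Lambda(b)=\int_{|\zeta|>b}\frac{\omega(\zeta)}{|\zeta|^2}\,d\zeta=\pi\log\Big(1+\frac{a^2}{b^2}\Big)-\frac{\pi a^2}{a^2+b^2}.
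\end{equation}

\section{Upper bound for travel distance}\label{sec:upper}

We prove a bound for the whole trajectory. Let $X^*=\sup_{0\le t<\tau_x}d(x,Y_x(t))\ge X$.

\begin{prop}\label{prop:upper}
There are universal constants $C,C_0>0$ such that, if $R\le a/2$ and $J:=(\pi R^2/(L+C_0))^{1/3}\ge2$, then
\[
\P[X^*>R]\le CJ^5e^{-3J}.
\]
\end{prop}

This gives both upper bounds in Theorem \ref{thm:tail}. Indeed, $J\asymp I$ always, $J\sim I$ when $L\to\infty$, and $I(R)\le CI(a/2)$ for $a/2\le R\le a$.

\begin{lemma}\label{lem:mgf}
For $0<\theta\le1$ and $0<|z|\le a$,
\[
\log\E e^{\theta(U(z)-U(0))}\le\frac\pi4\theta^2|z|^2\big(\log(1+a^2/|z|^2)+C\big).
\]
\end{lemma}

\begin{proof}
The difference $U(z)-U(0)$ is a sum of $n$ independent copies of
\[
\xi=\log\frac{d(z,\zeta)}{d(0,\zeta)}=\log|1-z/\zeta|-\tfrac12\log(1+|z|^2/a^2).
\]
An isometry exchanging $0$ and $z$ shows that $\xi$ is symmetric. Hence
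\[
\E e^{\theta\xi}=\E\cosh\theta\xi\le1+\tfrac12\theta^2\E\xi^2+\theta^2\E\big[\cosh\xi-1-\tfrac12\xi^2\big].
\]
The last bracket is $O(|z|/|\zeta|+|z|/|z-\zeta|)$ for $|\zeta|\le2|z|$, and $O(|z/\zeta|^4+|z/a|^8)$ otherwise. Its expectation is therefore $O(|z|^2/n)$.

On a circle of radius $u>2|z|$ about $0$, the mean of $\log^2|1-z/\zeta|$ is $\frac12\sum_{j\ge1}j^{-2}(|z|/u)^{2j}$. Since $\E\xi=0$, we get
\[
n\E\xi^2\le\int\log^2|1-z/\zeta|\,\omega(\zeta)\,d\zeta\le\tfrac12|z|^2\Lambda(2|z|)+C|z|^2.
\]
The lemma now follows from \eqref{eq:Lambda}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Set
\[
\theta=\frac{2J^2}{\pi R^2}=\frac2{J(L+C_0)}\le1,\qquad R_-=(1-J^{-2})R,\qquad M=\max_{R_-\le d(0,z)\le R}U(z)-U(0).
\]
Let $\wh R=R(1-R^2/a^2)^{-1/2}$, so that $d(0,\wh R)=R$, and let $R_+=(1+J^{-2})\wh R\le a$.

The function $e^{\theta(U+U_0)}$ is a power of the modulus of a polynomial, so it is subharmonic. The Poisson kernel of $B(0,R_+)$ is at most $3J^2$ at points with $|z|\le\wh R$. Also, since $|\nabla U_0|\le\pi|z|$, the function $\theta U_0$ varies by $O(\theta R^2J^{-2})=O(1)$ between the circles $\{d(0,z)=R_-\}$ and $\{|z|=R_+\}$. Together with rotational symmetry, this yields
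\[
\E e^{\theta M}\le CJ^2\,\E e^{\theta(U(R_+)-U(0))}.
\]
We have $\log(1+a^2/R_+^2)\le L$ and $LR^2/a^2=O(1)$. So if $C_0$ is large enough, Lemma \ref{lem:mgf} bounds the logarithm of the last expectation by $\frac\pi4\theta^2R^2(L+C_0)(1+J^{-2})^2=J+O(1)$. Thus $\E e^{\theta M}\le CJ^2e^J$.

Let $G(t)=U(x)-U(Y_x(t))=\int_0^t|F(Y_x(u))|^2du$, and define
\[
Z=\int_0^{\tau_x}e^{2\pi(1-1/J)t+\theta G(t)}\,\1_{R_-\le d(x,Y_x(t))\le R}\,dt.
\]
By \eqref{eq:liou},
\begin{equation}\label{eq:EZ}
\E Z\le\int_0^\infty e^{-2\pi t/J}dt\cdot\E e^{\theta M}\le CJ^3e^J.
\end{equation}
Suppose $X^*>R$. Then there is an interval $[t_1,t_2]$ during which $d(x,Y_x(t))$ goes from $R_-$ to $R$ while staying in $[R_-,R]$. The Cauchy--Schwarz inequality gives $G(t_1)\ge R_-^2/t_1$, and also
\[
(R-R_-)^2\le\int_{t_1}^{t_2}e^{\theta G}dt\int_{t_1}^{t_2}e^{-\theta G}\dot G\,dt\le\frac{e^{-\theta G(t_1)}}\theta\int_{t_1}^{t_2}e^{\theta G}dt.
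\]
Consequently,
\[
Z\ge\frac{\theta R^2}{J^4}\exp\Big(2\pi(1-1/J)t_1+\frac{\theta R_-^2}{t_1}\Big)\ge\frac{2}{\pi J^2}\exp\Big(2R_-\sqrt{2\pi\theta(1-1/J)}\Big)\ge cJ^{-2}e^{4J}.
\]
Markov's inequality and \eqref{eq:EZ} finish the proof.
\end{proof}

\section{Limit law for travel distance}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
In this proof we regard forces as vectors in $\R^3$. The force $F_\zeta(x)$ of a star at distance $u=d(x,\zeta)$ has squared length $u^{-2}-a^{-2}$. Given $u$, its direction is uniform in the tangent plane. Moreover, $\lambda\{\zeta:d(x,\zeta)\le u\}=\pi u^2$.

Let $K=\log n$, and fix a smooth $\chi:[0,\infty)\to[0,1]$ which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Put
\[
\wt F(x)=\sum_{\zeta\in\cL}\chi\big(d(x,\zeta)/K\big)F_\zeta(x).
\]
The summands are bounded and centered, and $\E|\wt F(x)|^2=\pi\log n+O(\log K)$. By Lindeberg's theorem, $\wt F(x)/\sqrt{\log n}$ converges to an isotropic planar Gaussian. Hence $|\wt F(x)|/\sqrt{\log n}$ converges in law to $\sqrt{\pi\xi_2}$.

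Write $F=F_0+F_1$, where $F_0(x)$ comes from the stars within distance $1$ of $x$. Then $\E|F_0|=O(1)$, $\E|F_1|^2=O(\log n)$, and $\E|F_1-\wt F|^2=O(\log K)$. The summands of $\wt F$ are centered at every $x$, so their derivatives are centered too. These derivatives are $O(u^{-2}\1_{u\ge K})$, which gives $\E|D\wt F|^2=O(K^{-2})$. The same bound holds with one star omitted, and a star contributing to $F_0(x)$ does not contribute to $D\wt F(x)$. So $\E[|D\wt F||F_0|]=O(1/K)$. Using Cauchy--Schwarz for $F_1$, we obtain $\E[|D\wt F||F|]=O(\sqrt{\log n}/K)$.

Now \eqref{eq:occ} implies
\begin{equation}\label{eq:frozen}
\E\int_0^{\tau_x}|F-\wt F|(Y_x(t))\,dt=O(\sqrt{\log K}),\qquad\E\sup_{0\le t<\tau_x}|\wt F(Y_x(t))-\wt F(x)|\to0.
\end{equation}
By \eqref{eq:liou}, $\tau_x$ has the law of $\xi_1/2\pi$. It follows that $(\psi(x)-x-\tau_x\wt F(x))/\sqrt{\log n}\to0$ in probability.

For bounded Lipschitz $\varphi$ and $t\geq0$, \eqref{eq:liou} also gives
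\[
\E\Big[\varphi\Big(\frac{|\wt F(Y_x(t))|}{\sqrt{\log n}}\Big)\1_{\tau_x>t}\Big]=e^{-2\pi t}\,\E\varphi\Big(\frac{|\wt F(x)|}{\sqrt{\log n}}\Big).
\]
By \eqref{eq:frozen}, replacing $Y_x(t)$ by $x$ changes the left side by $o(1)$. So $\tau_x$ and $|\wt F(x)|/\sqrt{\log n}$ are asymptotically independent, and convergence in law follows. The moments converge because Section \ref{sec:upper} gives $\P[X>r\sqrt{\log n}]\le Ce^{-cr^{2/3}}$.
\end{proof}

\section{Lower bound for travel distance}\label{sec:lower}

For $0\le\beta\le b$, let $\Q$ be the law under which the stars are independent with planar density
\begin{equation}\label{eq:tilt}
\frac{(1+\rho)\omega}n,\qquad\rho(\zeta)=-\beta\Re(1/\zeta)\1_{|\zeta|>b}.
\end{equation}
This density is at most $2/n$. All asymptotic statements below are along a sequence of parameters, and constants may depend on the implied constants in \eqref{eq:par}. We postpone the proof of the next proposition to Section \ref{sec:flow}.

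\begin{prop}\label{prop:flow}
Write $\Lambda=\Lambda(b)$, suppose that
\begin{equation}\label{eq:par}
v\to\infty,\qquad v=o(b),\qquad b=O(v^3),\qquad b=O(a),\qquad\Lambda=o(v^2),
\end{equation}
and take $\beta=2v/\Lambda$. Then, uniformly over deterministic $y\in B(0,b/100)$,
\[
\frac1b\sup_{0\le s\le b/(3v)}|\gamma_y(s)-y-vs|\to0\qquad\text{in $\Q$-probability.}
\]
\end{prop}

Note that $b=O(a)$ implies $\Lambda\ge c$, so that $\beta=o(b)$. It also implies $\omega\ge c$ on $B(0,200b)$.

\begin{proof}[Proof of Theorem \ref{thm:tail}, lower bounds]
First consider a sequence with $I\to\infty$ and $R\le(1-\eta)a$. As before let $d(0,\wh R)=R$ with $\wh R>0$. Take $b=10\wh R$ and $v=\pi R/I$, so that $v^2=\pi IL$ and $v^3=\pi^2RL$. We have $\wh R\asymp R$ and $\Lambda\asymp L$, with constants depending on $\eta$. Hence \eqref{eq:par} holds. If $R=o(a)$, then moreover $\wh R\sim R$ and $\Lambda\sim\pi L$.

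Let $y$ be uniform in $B(0,\sqrt{vb})$ and independent of the stars. Fix $\alpha\in(0,1)$ and put
\[
t=\int_0^{(1+\alpha)\wh R/v}\omega(vs)\,ds\le(1+\alpha)\wh R/v.
\]
By Proposition \ref{prop:flow} and \eqref{eq:time}, $Y_y(-t)=(1+\alpha)\wh R+o(b)$ in $\Q$-probability.

Next we locate $\psi(y)$. With $\Q$-probability tending to $1$, the average of $|V|$ over $B(0,2\sqrt{vb})$ is $O(v)$; this follows from \eqref{eq:basic} below. On that event, \eqref{eq:occ} shows that the length of the forward trajectory of $y$ inside this disk is $O(v)$ on average over $y$. Since $v=o(\sqrt{vb})$, with probability tending to $1$ the trajectory never leaves the disk, and $\psi(y)=o(b)$. Therefore the event
\[
A=\{d(Y_y(-t),\psi(y))>R\}
\]
satisfies $\Q[A]\to1$.

Since $\int\rho\,\omega=0$ and $\sup|\rho|\to0$, the relative entropy of $\Q$ with respect to $\P$ is
\[
\mathrm{Ent}=\int(1+\rho)\log(1+\rho)\,\omega\sim\frac12\int\rho^2\omega=\frac{v^2}\Lambda.
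\]
The entropy inequality gives $-\log\P[A]\le(\mathrm{Ent}+\log2)/\Q[A]$. By \eqref{eq:liou} and rotational invariance, $\P[X>R]\ge e^{-2\pi t}\P[A]$. We conclude that
\[
-\log\P[X>R]\le2\pi(1+\alpha)\frac{\wh R}v+(1+o(1))\frac{v^2}\Lambda+O(1).
\]
The right side is $O(I)$, and it equals $(3+2\alpha+o(1))I$ when $R=o(a)$. Letting $\alpha\to0$ proves (a).

If (b) failed, there would be a sequence with $R\le(1-\eta)a$ and $-\log\P[X>R]/(1+I)\to\infty$. By what we just proved, $I$ would be bounded, and so $R=O(\sqrt{\log n})$. Theorem \ref{thm:limit} would then force $n$ to be bounded. But for fixed $n$, with positive probability all stars are farther than $(1-\eta)a$ from $x$. This is a contradiction.
\end{proof}

\section{Estimates for the gravitational force}\label{sec:force}

We use the notation
\[
\ell=v^{-1/10},\qquad r=v^{-1/2},\qquad h=v^{-100},\qquad k=60,\qquad\D=B(0,b/2),
\]
and we always assume that $v$ is large.

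\subsection{Near and far contributions}\label{sec:local}

In this subsection we assume only that $v\to\infty$, $v\le b\le v^5$, $0\le\beta\le b$, and $a\geq1$. Let
\[
f_{\rm out}(z)=\sum_{\zeta\in\cL,\ |\zeta|>b}\frac1{z-\zeta},\qquad\Gamma=f_{\rm out}(0).
\]
Expanding in powers of $z/\zeta$ and using \eqref{eq:tilt}, we find
\begin{equation}\label{eq:out}
\E_\Q f_{\rm out}(z)=\beta\Lambda/2\quad\text{for }|z|<b,\qquad\E_\Q|\Gamma-\beta\Lambda/2|^2\le2\Lambda.
\end{equation}

\begin{lemma}\label{lem:local}
The following event $E_0$ has $\Q$-probability tending to $1$. The stars in $B(0,b)$ are at mutual distance at least $v^{-6}$. Moreover, for each $x\in B(0,3b/5)$ there are stars $\zeta_1,\dots,\zeta_m\in B(x,1)$, with $m\le k$, such that on $B(x,2\ell)$,
\[
f=q+g,\qquad q(z)=\sum_{j=1}^m\frac1{z-\zeta_j},\qquad|g-\Gamma|\le v^{1/2},\quad|Dg|\le v^{1/4},\quad|D^2g|\le v^{1/2}.
\]
\end{lemma}

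\begin{proof}
The separation fails with probability $O(b^2v^{-12})\to0$. The probability that some disk of radius $6\ell$ centered in $B(0,b)$ contains more than $k$ stars is $O(b^2\ell^{2k})\to0$. We discard both events.

By \eqref{eq:out}, the holomorphic function $f_{\rm out}'$ is centered, so $\E_\Q|f_{\rm out}'|^2=O(b^{-2})$ on $B(0,0.8b)$. By the mean value inequality and Markov's inequality, with probability tending to $1$ we have $|f_{\rm out}'|\le v^{1/4}/b$ on $B(0,0.7b)$. In that case $|f_{\rm out}-\Gamma|\le v^{1/4}$ and $|f_{\rm out}'|+|f_{\rm out}''|\le1$ on $B(0,2b/3)$.

For $x\in\ell\Z^2\cap B(0,0.65b)$, let $q$ be the sum over the stars in $B(x,6\ell)$, and let $g_0=f-f_{\rm out}-q$. Summing over the other stars of $B(0,b)$, we get $|Dg_0|=O(\ell^{-2}\log v)$ and $|D^2g_0|=O(\ell^{-3})$ on $B(x,3\ell)$. Newton's theorem gives
\[
\int_{|\zeta|\le b}\frac{\omega(\zeta)}{x-\zeta}\,d\zeta=\frac{\pi\bar x}{1+|x|^2/a^2},
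\]
so $\E_\Q g_0(x)=O(\ell)$. Up to a constant, $g_0(x)$ is a sum of independent terms bounded by $1/\ell$, with total variance $O(\log v)$. Bernstein's inequality gives $\Q[|g_0(x)|>v^{1/2}/2]\le Ce^{-cv^{2/5}}$. We finish with a union bound over the grid, since every disk $B(x',2\ell)$ in the statement lies in one of the disks $B(x,3\ell)$.
\end{proof}

Let $W(x)=1/\dist(x,\cL)$, with planar distance. Near a star, $f$ and $Df$ can both be small only if a second star is placed very precisely.

\begin{lemma}\label{lem:small}
For $x\in B(0,3b/5)$, $u>0$, $W\ge v^{1/2}$, and $0<M\le W^2/4$,
\[
\Q\big[E_0,\ W(x)\ge W,\ |f(x)|\le u,\ |Df(x)|\le M\big]\le Cu^2M^2W^{-10}.
\]
\end{lemma}

\begin{proof}
On this event write $w_j=1/(x-\zeta_j)$, with $\zeta_1$ the nearest star. Then $|\sum_{j\le m}w_j^2|=|q'(x)|\le M+v^{1/4}\le|w_1|^2/2$. So $\Re\big((w_j/w_1)^2\big)\le-1/(2k)$ for some $j$, say $j=2$. This implies
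\begin{equation}\label{eq:pair}
|w_1|,\ |w_2|,\ |w_1-w_2|\ge cW.
\end{equation}
Now fix two of the $n$ labeled stars and condition on the others. The corresponding variables $w_1,w_2$ are independent, with densities at most $2|w|^{-4}/n$. By \eqref{eq:f}, the bounds on $f(x)$ and $\partial_zf(x)$ confine $(w_1+w_2,w_1^2+w_2^2)$ to a product of disks of radii $u$ and $M$. This map is at most two-to-one and has real Jacobian $4|w_1-w_2|^2$. Hence the bounds hold together with \eqref{eq:pair} with probability at most $Cn^{-2}u^2M^2W^{-10}$. Sum over the pairs.
\end{proof}

\subsection{Time spent near the stars}

From here until the end of Section \ref{sec:flow} we assume \eqref{eq:par} and take $\beta=2v/\Lambda$. Choose $\eps\to0$ with $\eps\ge\ell$ and $\Lambda=o(\eps^2v^2)$. By \eqref{eq:out}, the event
\[
E_1=E_0\cap\{|\Gamma-v|\le\eps v\}
\]
has probability tending to $1$. Let $N=\bigcup_{\zeta\in\cL}B(\zeta,r)$ and $\D^\circ=\D\setminus\bigcup_{\zeta\in\cL}B(\zeta,v^{-7})$. Call the closed disk of radius $\ell$ about a point of $\D$ a \emph{small disk}.

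On $E_1$, Lemma \ref{lem:local} has the following immediate consequences. A small disk $B$ meets at most $k$ of the disks forming $N$, and
\begin{gather}
|V-v|\le2\eps v\ \text{ on }\D\setminus N,\qquad\int_B|V|\le Cv\ell^2,\label{eq:basic}\\
U(z')-U(z)=v\Re(z'-z)+O(\eps v|z'-z|+\log v)\quad\text{for }z,z'\in B\cap\D^\circ.\label{eq:pot}
\end{gather}
A point of $\D$ with $|V|\le v/2$ belongs to $\D^\circ$ and is within $3k/v$ of a star. Within distance $v^{-8}$ of $\D^\circ$ we have $|DV|\le Cv^{14}$. On each circle $\partial B(\zeta,v^{-7})$ meeting $\D$, the outward component of $V$ is at least $v^7/2$.

For a set $A\subset\C\setminus\cL$ define
\[
\cT(A)=\inf\Big\{\int_\R\phi\ :\ \phi\ge0\text{ continuous},\ \phi(U)|V|^2\ge1\text{ on }A\Big\}.
\]
Along a trajectory of $V$ we have $dU=|V|^2ds$, so the trajectory spends total time at most $\cT(A)$ in $A$. Clearly $\cT$ is monotone and finitely subadditive, and
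\begin{equation}\label{eq:T}
\cT(A)\le\frac{\osc_AU}{\inf_A|V|^2}.
\end{equation}
Bounding $\cT$ amounts to a quantitative Sard theorem, in the spirit of \cite{yomdin}. For $\kappa\in\{v^{1/2},v^{5/4}\}$, we treat separately the nearly degenerate points
\[
Z_\kappa=\{z\in\D:\ h\le|V(z)|\le\kappa/v,\ |DV(z)|\le\kappa\}.
\]

\begin{lemma}\label{lem:nondeg}
On $E_1$, every small disk $B$ satisfies
\[
\cT\big((B\cap N\cap\D^\circ\cap\{|V|\ge h\})\setminus Z_\kappa\big)\le C\kappa^{-1}\log^2v.
\]
\end{lemma}

\begin{proof}
The part where $|V|\ge v/2$ contributes $O(v^{-3/2})$, by \eqref{eq:pot} and \eqref{eq:T} applied in each of at most $k$ disks of radius $r$. Let $A$ be the remaining part, which we may assume is nonempty. Write $f=q+g$ near $B$.

Let $P$ be the set of zeros and poles of the rational function $q'$. There are at most $4k$ of them, counted with multiplicity, so $|q''/q'|\le4k/\dist(\cdot,P)$. Also $\dist(z,P)\le3k/v$ on $A$. We can therefore fix $c>0$ such that for $z\in A$, the disk $B_z=B(z,c\dist(z,P))$ has radius at most $1/(10v)$, and $|q'/q'(z)-1|\le1/10$ on it.

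The points of $A$ within $h^3$ of $P$ are covered by $O(1)$ disks of radius $2h^3$ on which $|V|\le v$. By \eqref{eq:T} they contribute $O(vh)$. The other points are covered by $O(\log v)$ disks $B_z$ with $z\in A$, since boundedly many suffice for each dyadic value of $\dist(z,P)$. It remains to show that $\cT(A\cap B_z)\le C\kappa^{-1}\log v$.

Suppose first that $|DV(z)|\le\kappa$. Then $|V(z)|>\kappa/v$, because $z\notin Z_\kappa$. On $B_z$ we have $|DV|\le2\kappa$, and so $|V-V(z)|\le|V(z)|/5$. Now \eqref{eq:T} gives $\cT(B_z)\le C/(v|V(z)|)\le C/\kappa$.

Otherwise $\mu=|q'(z)|\ge\kappa/2$. On $B_z$ we then have $|Df|\le2\mu$ and $|f(z')-f(z'')|\ge\mu|z'-z''|/2$. The set $B_z\cap\{u\le|V|\le2u\}$ thus has diameter $O(u/\mu)$, and $|V|=O(u)$ on its convex hull. By \eqref{eq:T} it contributes $O(1/\mu)$. Sum over dyadic $u\in[h/2,v]$.
\end{proof}

\subsection{Good configurations}

\begin{lemma}\label{lem:good}
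There is an event contained in $E_1$, with $\Q$-probability tending to $1$, on which:
\begin{enumerate}
\item[(i)] at most $v^{35}$ squares of the grid $h\Z^2$ meet $\D\cap\{|V|\le2h\}$;
\item[(ii)] $\cT(Z_{v^{1/2}})\le1/2$ and $\cT(Z_{v^{5/4}})\le b/v^2$.
\end{enumerate}
\end{lemma}

We call the configurations in this event \emph{good}.

\begin{proof}
We work on $E_1$. The center $x$ of a square counted in (i) has $|f(x)|\le Cv^{14}h$ and is within distance $1$ of a star. For a given labeled star $\zeta$, the variable $1/(x-\zeta)$ has density at most $2/n$ outside the unit disk. Conditioning on the other stars and summing over labels, we see that the square is counted with probability $O(v^{28}h^2)$. The expected count is $O(b^2v^{28})=O(v^{34})$, which gives (i).

For (ii), let $z\in Z_\kappa$. Choose dyadic numbers $u,W$ with $u\le|V(z)|<2u$ and $W\le W(z)<2W$. Then $h/2\le u\le\kappa/v$ and $cv\le W\le v^7$. Put
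\[
M=(\kappa W^3/v)^{1/2},\qquad\sigma=c_1u/M,
\]
where $c_1$ is a small constant. Note that $\kappa=o(M)$, $M=o(W^2)$, $\sigma W=o(1)$, and $\sigma W^3\le c_1M$. On $B(z,2\sigma)$ we have $|D^2V|\le CW^3$, hence $|DV|\le M$, and hence $u/2\le|V|\le3u$.

Thus the square of the grid $\sigma\Z^2$ containing $z$ has $\cT\le C\sigma/u\le C/M$, and its center satisfies the event of Lemma \ref{lem:small} with parameters $3u$, $M$, and $W/2$. Summing over squares, we bound $\cT(Z_\kappa)\1_{E_1}$ by a random variable of mean at most
\[
C\sum_{u,W}\frac{b^2}{\sigma^2}\cdot\frac{u^2M^2}{W^{10}}\cdot\frac1M\le C\sum_{u,W}\frac{b^2M^3}{W^{10}}\le Cb^2\kappa^{3/2}v^{-7}\log v.
\]
As $b=O(v^3)$, this is $O(v^{-1/4}\log v)$ for $\kappa=v^{1/2}$ and $O(bv^{-17/8}\log v)$ for $\kappa=v^{5/4}$. Markov's inequality gives (ii).
\end{proof}

For a small disk $B$, \eqref{eq:basic}--\eqref{eq:T} give $\cT(B\cap\D\setminus N)=O(\ell/v)$. Combining this with Lemmas \ref{lem:nondeg} and \ref{lem:good} for $\kappa=v^{1/2}$, we see that in a good configuration
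\begin{equation}\label{eq:Tone}
\cT\big(B\cap\D^\circ\cap\{|V|\ge h\}\big)<1.
\end{equation}

\section{Control of the backward flow}\label{sec:flow}

The three lemmas of this section are deterministic. In each of them $V$ is the field of a good configuration.

\subsection{Direction and speed}

\begin{lemma}\label{lem:cone}
Let $H$ be a smooth vector field with $|H|\le1$, and let $\gamma$ be a trajectory of $V+H$ in $\D$. For $s<s'$, the increment $\Delta=\gamma(s')-\gamma(s)$ satisfies
\[
\Delta=|\Delta|+O(\eps|\Delta|+r).
\]
\end{lemma}

\begin{proof}
Suppose first that $\gamma[s,s']$ lies in a small disk $B$. Let $e$ be a unit vector with $\Re e\ge4\eps$. By \eqref{eq:basic}, $\langle\gamma,e\rangle$ has positive derivative outside $N$. So every level which $\langle\gamma,e\rangle$ crosses downward belongs to the projection of $B\cap N$, and this projection has length at most $2kr$. Hence $\langle\Delta,e\rangle\ge-2kr$. Taking $e=1$ and the two vectors with $\Re e=4\eps$ gives the claim.

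In general, divide the trajectory into \emph{steps}, each of which ends when it first reaches distance $\ell$ from its starting point. Since $r\le\eps\ell$, every complete step has increment $\ell+O(\eps\ell)$. Add these to the increment of the last, incomplete step.
\end{proof}

\begin{lemma}\label{lem:speed}
If $y\in\D^\circ$ and $\gamma_y[0,s]\subset\D\cap\{|V|\ge h\}$, then $\gamma_y(s)=y+vs+O(\eps b)$.
\end{lemma}

\begin{proof}
The trajectory stays in $\D^\circ$. Divide it into steps as above; there are $O(b/\ell)$ of them. During a complete step, $\Re\gamma_y$ crosses an interval of length at least $(1-C\eps)\ell$. Over all of this interval except a set of length $2kr$, the speed is at most $(1+2\eps)v$. So the step takes time at least $(1-C\eps)\ell/v$.

By Lemma \ref{lem:cone} and \eqref{eq:pot}, $U$ increases by at most $(1+C\eps)v\ell$ during any step. By \eqref{eq:basic}, the step therefore spends time at most $(1+C\eps)\ell/v$ outside $N$. By Lemma \ref{lem:nondeg}, it spends time $O(v^{-5/4}\log^2v)=O(\eps\ell/v)$ in $N\setminus Z_{v^{5/4}}$. Finally, the whole trajectory spends time at most $b/v^2\le\eps b/v$ in $Z_{v^{5/4}}$. So if there are $j$ complete steps, both $vs$ and $\gamma_y(s)-y$ equal $j\ell+O(\eps b)$.
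\end{proof}

\subsection{Separation of perturbed trajectories}

The next lemma is related to the monotonicity of rotated vector fields \cite{duff}. That monotonicity fails near the stars. We compensate with a weighted divergence theorem, as in the Bendixson--Dulac criterion.

\begin{lemma}\label{lem:sep}
Let $H$ be a smooth divergence-free field on $\D$ with $|H-i\delta|\le\delta/10$, where $h^{3/2}\le\delta\le h/2$. Let $y\in B(0,b/100)$ satisfy $\dist(y,\cL)\ge3\ell$. Let $\gamma$ and $\wt\gamma$ be compact trajectory arcs in $\D$ of $V$ and $V+H$ respectively, both starting at $y$. Suppose that $|V+H|\ge h$ along $\wt\gamma$, and that $|V|\le h$ at the endpoint of $\gamma$. Then the endpoints of $\gamma$ and $\wt\gamma$ are more than $2h$ apart.
\end{lemma}

\begin{proof}
Suppose not. Both arcs stay in $\D^\circ$. Since $|H|<h$, we have $\langle V,V+H\rangle>0$ along $\wt\gamma$. So $U$ increases strictly along both arcs, and both are simple.

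\emph{Step 1: a region between the arcs.} By Lemma \ref{lem:cone}, the parts of the arcs in the half-plane $\{\Re z\le\Re y+\ell\}$ lie in $B(y,2\ell)$. This disk misses $N$ and contains neither endpoint. In it both fields have positive real part, and $\Im(\overline VH)>0$. These parts are therefore initial segments of the arcs. They are graphs over $[\Re y,\Re y+\ell]$, and $\wt\gamma$ lies strictly above $\gamma$ except at $y$.

If $\wt\gamma$ meets $\gamma$ again, let $p$ be the first such point on $\wt\gamma$, and cut both arcs at $p$. If not, the segment joining the endpoints contains a subsegment from a point $p\in\wt\gamma$ to a point of $\gamma$ whose interior misses both arcs. In this case we cut the arcs at those two points and add the subsegment, on which $|V|\le Cv^{14}h$. Either way we obtain a Jordan curve. Its interior $\Omega\subset\D$ contains the wedge between the two graphs, so it lies to the right of $\wt\gamma$. Also $\Re p\ge\Re y+\ell$.

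Let $B$ be the small disk centered at $p$. By Lemma \ref{lem:cone}, every point of $\partial\Omega$ with $\Re z\ge\Re p-\ell/2$ lies in $B$. The same then holds for points of $\Omega$, since each lies on a vertical segment with ends in $\partial\Omega$.

\emph{Step 2: a weight.} The projection of $B\cap N$ to the real axis is covered by $k$ intervals of length $2r=o(\ell)$. Choose a smooth nondecreasing $\chi$ which is $0$ to the left of $\Re p-\ell/2$, is $1$ to the right of $\Re p-\ell/4$, and has $\chi'=0$ on this projection. By \eqref{eq:Tone}, there is a continuous $\phi\ge0$ with $\int\phi\le1$ and $\phi(U)|V|^2\ge1$ on $B\cap\D^\circ\cap\{|V|\ge h\}$. Put
\[
w(z)=\chi(\Re z)\exp\Big(2\pi\int_{-\infty}^{U(z)}\phi\Big)\in[0,e^{2\pi}].
\]
At points of $\overline\Omega$ where $\chi'(\Re z)\ne0$, both $V$ and $V+H$ have positive real part. Hence $w$ is nondecreasing along $\wt\gamma$, starting from $w(y)=0$. For the same reason, on $\Omega\cap\D^\circ$ we have
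\[
\dv(wV)\ge2\pi w\big(\phi(U)|V|^2-\omega\big)\ge-C\1_{|V|<h}.
\]
Apply the divergence theorem to $\Omega\cap\D^\circ$, recalling that $V$ points out of the removed disks. With $\nu$ the outward normal of $\Omega$, Lemma \ref{lem:good}(i) gives
\begin{equation}\label{eq:flux}
\int_{\partial\Omega}w\langle V,\nu\rangle\ge-Cv^{35}h^2.
\end{equation}

\emph{Step 3: the flux through the boundary.} The arc $\gamma$ contributes nothing to \eqref{eq:flux}, and the added segment, if any, contributes $O(v^{14}h^2)$. Along $\wt\gamma$, the normal $\nu$ is $i$ times the unit tangent, and $\langle V,\nu\rangle=-\langle H,\nu\rangle$. Since $H$ is divergence-free, $-iH=\nabla\Psi$ for a function $\Psi$ on $\D$, and $|\nabla\Psi-\delta|\le\delta/10$. Integrating by parts, we find that $\wt\gamma$ contributes
\[
-\int_{\wt\gamma}w\,d\Psi=-\int_{\wt\gamma}\big(\Psi(p)-\Psi(z)\big)\,dw(z).
\]
For $z\in\wt\gamma$, Lemma \ref{lem:cone} gives
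\[
\Psi(p)-\Psi(z)\ge\delta\big(\Re(p-z)-\tfrac1{10}|p-z|\big)\ge\delta\big(\tfrac12|p-z|-Cr\big).
\]
The measure $dw$ is nonnegative, with total mass at most $e^{2\pi}$. It gives mass at least $1$ to the part of $\wt\gamma$ before $\Re z$ first reaches $\Re p-\ell/4$. So the contribution of $\wt\gamma$ is at most $-\delta(\ell/8-Cr)\le-\delta\ell/10$. Since $\delta\ell\ge v^{49}h^2$, this contradicts \eqref{eq:flux}.
\end{proof}

\subsection{Moving one star: Proof of Proposition \ref{prop:flow}}

\begin{proof}
With probability $1-o(1)$, uniformly in $y$, the configuration is good and $\dist(y,\cL)\ge3\ell$. Call such a configuration \emph{slow} if $\gamma_y$ reaches $\{|V|\le h\}$ before leaving $\D$, and call the first point so reached its \emph{stopping point}. If it is not slow, Lemma \ref{lem:speed} applies until $\gamma_y$ leaves $\D$. This exit then occurs after time $b/(3v)$, and the desired estimate holds. So it suffices to show that $\Q[\text{slow}]\to0$.

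With probability $1-o(1)$ the square $S=[100b,101b]\times[0,b]$ contains a star. Condition on the smallest label of a star in $S$ and on the positions of all other stars. The position $\zeta$ of the chosen star has conditional density at most $Cb^{-2}$ on $S$. Moving it within $S$ from $\zeta$ to $\zeta'=\zeta-i(100b)^2\delta$, with $\delta>0$, adds to $V$ a field $H$ given by
\[
\overline{H(z)}=\frac1{z-\zeta'}-\frac1{z-\zeta}=\frac{-i\delta(100b)^2}{(z-\zeta)(z-\zeta')}.
\]
On $\D$ this field is divergence-free and satisfies $|H-i\delta|\le\delta/10$.

Divide each vertical cross-section of $S$ into intervals with lengths between $(100b)^2h/4$ and $(100b)^2h/2$. For positions in the same interval, the fields differ by at most $h$ on $\D$. Suppose that an interval contains a slow position, and apply Lemma \ref{lem:good}(i) to that position. It shows that the stopping points of all slow positions in the interval lie in a fixed collection of at most $v^{35}$ squares of side $h$.

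Two slow positions in the interval whose stopping points share a square are less than $(100b)^2h^{3/2}$ apart. This follows from Lemma \ref{lem:sep}, with $V$ the field for the upper position. Hence the slow positions occupy a fraction at most $4v^{35}h^{1/2}=4v^{-15}$ of each interval. Fubini's theorem completes the proof.
\end{proof}

\section{Diameter of a typical cell}\label{sec:diam}

As in \cite{hpz}, we bound the diameter from below by the distance to a local maximum of $U$. The gain comes from Lemma \ref{lem:small}. Near a typical point, maxima are much rarer than their average density $\Theta(1/\log n)$ would suggest.

\begin{proof}[Proof of Theorem \ref{thm:diam}]
Cells have area $1$, so we may assume that $n$ is large. Take $x=0$. The backward trajectory $(Y_0(-t))_{t\ge0}$ lies in the cell of $0$. It stays in the compact set $\{U\ge U(0)\}$, near which $U$ is real analytic.

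We use two standard facts. A relatively compact gradient trajectory of an analytic function converges to a critical point \cite{loj}. By the center-stable manifold theorem \cite[Theorem III.7]{shub}, the starting points whose ascending trajectories converge to a point where the Hessian has a positive eigenvalue form a null set. By rotational invariance, the closure of the cell of $0$ thus almost surely contains a critical point $z_*$ with negative semidefinite Hessian. If $z_*\neq\infty$, then $f(z_*)=0$, and $|Df(z_*)|\le2\pi$ by \eqref{eq:f}.

Apply Section \ref{sec:local} with $v=\sqrt{\log n}$, $b=v^5$, and $\beta=0$, so that $\Q=\P$. Since $\Lambda\sim\pi\log n$, Lindeberg's theorem shows that $\Gamma/v$ converges to a nondegenerate Gaussian. Choose $\alpha>0$ such that $E=E_0\cap\{|\Gamma|\ge\alpha v\}$ has probability at least $1-\eta/2$ for large $n$. On $E$, every zero $z\in\D$ of $f$ has $W(z)\ge\alpha v/(2k)$.

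Let $\delta<1/10$, and suppose that $E$ holds and $|z_*|\le2\delta v^5$. Then for all small $\sigma>0$, some point of $\sigma\Z^2\cap B(0,3\delta v^5)$ has $|f|\le7\sigma$, $|Df|\le7$, and $W\ge\alpha v/(3k)$. Lemma \ref{lem:small} and Fatou's lemma give
\[
\P\big[E,\ |z_*|\le2\delta v^5\big]\le\liminf_{\sigma\to0}C\,\frac{\delta^2v^{10}}{\sigma^2}\cdot\frac{\sigma^2}{(\alpha v)^{10}}=C\delta^2\alpha^{-10}.
\]
This is at most $\eta/2$ when $\delta$ is small. Finally, $|z_*|>2\delta v^5$ implies $d(0,z_*)\ge\delta(\log n)^{5/2}$ for large $n$.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item For fixed $\alpha\in(0,1)$, Theorem \ref{thm:tail} shows that $-n^{-1/3}\log\P[X>\alpha a]$ stays between two positive constants as $n\to\infty$. Does it converge, and to what function of $\alpha$?
\item What is the order of the diameter of a typical cell? The proof of Theorem \ref{thm:diam} only bounds the distance to the nearest maximum, and the backward flow may pass many maxima before it is captured. So we do not expect the exponent $5/2$ to be optimal. The questions in \cite{hpz} about the laws of the typical and the largest diameter are not settled here.
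\end{enumerate}

\begin{thebibliography}{99}

\bibitem{akt} M. Ajtai, J. Koml\'os, and G. Tusn\'ady. On optimal matchings. \emph{Combinatorica} 4 (1984), 259--264.

\bibitem{agt} L. Ambrosio, F. Glaudo, and D. Trevisan. On the optimal map in the 2-dimensional random matching problem. arXiv:1903.12153.

\bibitem{ast} L. Ambrosio, F. Stra, and D. Trevisan. A PDE approach to a 2-dimensional matching problem. \emph{Probab. Theory Related Fields} 173 (2019), 433--477.

\bibitem{aggt} V. Armegioiu, M. Goldman, F. Grotto, and D. Trevisan. Exact asymptotics for the 2D Euclidean random matching problem. arXiv:2609.08717.

\bibitem{cppr1} S. Chatterjee, R. Peled, Y. Peres, and D. Romik. Gravitational allocation to Poisson points. \emph{Ann. of Math.} 172 (2010), 617--671.

\bibitem{cppr2} S. Chatterjee, R. Peled, Y. Peres, and D. Romik. Phase transitions in gravitational allocation. \emph{Geom. Funct. Anal.} 20 (2010), 870--917.

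\bibitem{duff} G. F. D. Duff. Limit-cycles and rotated vector fields. \emph{Ann. of Math.} 57 (1953), 15--31.

\bibitem{gho} M. Goldman, M. Huesmann, and F. Otto. Almost sharp rates of convergence for the average cost and displacement in the optimal matching problem. arXiv:2312.07995.

\bibitem{hpz} N. Holden, Y. Peres, and A. Zhai. Gravitational allocation for uniform points on the sphere. \emph{Ann. Probab.} 49 (2021), 287--321. Numbering refers to arXiv:1704.08238.

\bibitem{loj} S. {\L}ojasiewicz. Sur les trajectoires du gradient d'une fonction analytique. \emph{Seminari di Geometria 1982--1983}, Bologna (1984), 115--117.

\bibitem{nsv} F. Nazarov, M. Sodin, and A. Volberg. Transportation to random zeroes by the gradient flow. \emph{Geom. Funct. Anal.} 17 (2007), 887--935.

\bibitem{shub} M. Shub. \emph{Global Stability of Dynamical Systems}. Springer, 1987.

\bibitem{yomdin} Y. Yomdin. The geometry of critical and near-critical values of differentiable mappings. \emph{Math. Ann.} 264 (1983), 495--515.

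\end{thebibliography}
\end{document}
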